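\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Bary}{Bary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}

\title{Hyperbolic Equivariants and Conformal Barycenters:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobs attached to a rational map a function on hyperbolic space. He proved that under iteration this function, suitably rescaled, tends to the Douady--Earle potential of the measure of maximal entropy, and that its minimizers tend to the conformal barycenter of that measure. We derive this theorem, with an explicit error term, from one integration by parts. The same identity gives his gradient formula. We also give short proofs of properness and subharmonicity over $\RR$ and $\CC$, and show that over $\CC$ the minimizer is unique.
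\end{abstract}

\section{Introduction}

This article gives a short proof of the main theorem of Jacobs \cite{J}, which recovers the conformal barycenter of the measure of maximal entropy of a rational map from a sequence of minimization problems on hyperbolic space. It is Theorem~\ref{thm:main} below. We also reprove the other two theorems stated in the introduction of \cite{J}.

Let $K$ be $\RR$ or $\CC$ and put $m=[K:\RR]$. Let $f\in K(z)$ have degree $d\ge1$, and let $F:K^2\to K^2$ be a homogeneous lift of $f$, that is, a pair of coprime forms of degree $d$ inducing $f$ on $\PP^1(K)$. With $\sigma$ the uniform probability measure on the Euclidean unit sphere of $K^2$, set
\[
R(F)=\int\log\|F(v)\|\dd\sigma(v),\qquad F^\gamma=\gamma^{-1}\circ F\circ\gamma\quad(\gamma\in\SL_2(K)).
\]
The number $R(F^\gamma)$ depends only on the class of $\gamma$ modulo the norm-preserving subgroup $\SU_2(K)$, which is $\SO(2)$ or $\SU(2)$. The map $\gamma\mapsto\gamma(0)$ identifies $\SL_2(K)/\SU_2(K)$ with the hyperbolic ball $\BB\subset\RR^{m+1}$. Jacobs's function is
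\[
R_F:\BB\to\RR,\qquad R_F(\gamma(0))=R(F^\gamma).
\]

\begin{thm}[Jacobs]\label{thm:basic}
If $f\in K(z)$ has degree $d\ge2$, then $R_F$ is smooth, proper and subharmonic for the hyperbolic Laplacian, and it attains a minimum.
\end{thm}

Write $\Min(f)$ for the set of minimizers; it does not depend on the lift. Identify $\PP^1(K)$ with the sphere $S^m=\partial\BB$ by stereographic projection, and let $\omega$ be the uniform probability measure on $S^m$. For a finite positive measure $\nu$ on $S^m$, put
\[
h_\nu(x)=\int b_x\dd\nu,\qquad\text{where}\quad b_x(\zeta)=\frac12\log\frac{|x-\zeta|^2}{1-|x|^2}\quad(x\in\BB,\ \zeta\in S^m).
\]
If $\nu$ is a nonzero measure on $S^2$ without atoms, its \emph{conformal barycenter} $\Bary(\nu)$ is the unique minimizer of $h_\nu$ \cite{DE}. For $K=\CC$, the critical points of $R_F$ are governed by the measure $\omega_f=f^*\omega+f_*\omega$.

\begin{thm}[Jacobs]\label{thm:gradient}
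Let $f\in\CC(z)$ be nonconstant and $\gamma\in\SL_2(\CC)$. The gradient of $R_F$ at $\gamma(0)$, read in the coordinate $x\mapsto\gamma(x)$ centered at that point, is
\[
\nabla(R_F\circ\gamma)(0)=-\int_{S^2}\zeta\dd\omega_{f^\gamma}(\zeta).
\]
In particular, $\Bary(\omega_{f^\gamma})=0$ whenever $\gamma(0)\in\Min(f)$.
\end{thm}

Here $\nabla$ is the Euclidean gradient. At the origin it equals the hyperbolic gradient when the metric is scaled to be Euclidean there. The minus sign agrees with \cite[\S3.3]{J}; it is missing from the introduction of that paper.

The main theorem concerns the iterates $F^n$. Let $r(x)$ be the distance from $0$ to $x$ in the hyperbolic metric of curvature $-1$. For $K=\CC$ and $d\ge2$, put
\[
C_F=\int\lim_{n\to\infty}d^{-n}\log\|F^n(v)\|\dd\sigma(v),\qquad
M=\frac1{d-1}\max_{\|v\|=1}\bigl|\log\|F(v)\|\bigr|.
\]

\begin{thm}[Jacobs]\label{thm:main}
Let $f\in\CC(z)$ have degree $d\ge2$ and measure of maximal entropy $\mu_f$.
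\begin{enumerate}
\item The functions $d^{-n}R_{F^n}$ converge to $h_{\mu_f}+C_F$ locally uniformly on $\BB$. More precisely,
\begin{equation}\label{eq:error}
\bigl|d^{-n}R_{F^n}(x)-h_{\mu_f}(x)-C_F\bigr|\le d^{-n}\Bigl(M+\frac{r(x)}2\Bigr)\qquad(n\ge1,\ x\in\BB).
\end{equation}
\item The sets $\Min(f^n)$ converge to $\{\Bary(\mu_f)\}$ in the Hausdorff topology.
\end{enumerate}
\end{thm}

The constant printed in \cite[\S4.1]{J} is $C_F-1$. Evaluating at $x=0$, where $h_{\mu_f}$ vanishes, shows that it should be $C_F$.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It writes the limit as a Poisson integral plus an explicitly evaluated radial function, and computes the hyperbolic Laplacians of the limit and of $h_{\mu_f}$. It then proves a boundary continuity result for logarithmic potentials, finds the boundary values of the difference, and applies the maximum principle. We replace all of these steps by Lemma~\ref{lem:key}. The point is that $b_x$, as a function on the sphere, is a potential for the difference between the visual measures at $x$ and at $0$. Integrating by parts against it therefore produces $h_\nu(x)$ directly. This also replaces the coordinate computations behind Theorem~\ref{thm:gradient}.

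Several ingredients come from earlier work. Jacobs modeled $R_F$ on Rumely's non-Archimedean resultant function \cite{Ru}. Our growth estimate, our use of it to confine the minimizers, and the product rule in \S\ref{sec:subharmonic} follow the outline of \cite{J}, where integration by parts also appears in intermediate steps. Our formula \eqref{eq:exact} is an Archimedean counterpart of Okuyama's geometric formula for Rumely's function \cite{Ok}. The symmetry in Lemma~\ref{lem:b}(b) is an instance of a familiar fact of K\"ahler geometry: the Monge--Amp\`ere energy is constant on $\SL_2(\CC)$-orbits of metrics on $\mathcal O(1)$. No result of \cite{J}, \cite{Ru} or \cite{Ok} is used in the proofs.

Section~\ref{sec:background} fixes notation and proves three lemmas. Section~\ref{sec:basic} proves Theorems~\ref{thm:basic} and~\ref{thm:gradient}. Section~\ref{sec:asymptotic} proves Theorem~\ref{thm:main}, using only Section~\ref{sec:background} and Proposition~\ref{prop:proper}. Section~\ref{sec:unique}, on which nothing else depends, shows that $\Min(f)$ is a single point when $K=\CC$ and $d\ge2$, as expected in \cite[\S3.3]{J}.

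\section{Background and Notation}\label{sec:background}

\subsection{The Hyperbolic Ball}

The group $\SL_2(K)$ acts by isometries on $\BB$, with the metric $2|\mathrm{d}x|/(1-|x|^2)$. It acts on $S^m=\PP^1(K)$ by M\"obius maps, and $\SU_2(K)$ acts on both by rotations. The map $v\mapsto[v]$ sends $\sigma$ to $\omega$. If $N=[1:0]$ is the north pole and $v=(X,Y)$ is a unit vector, then $N\cdot[v]=|X|^2-|Y|^2$.

Put $\eta_s=\operatorname{diag}(e^{s/2},e^{-s/2})$, so that $\eta_s(0)=\tanh(s/2)N$ for real $s$. Every $\gamma\in\SL_2(K)$ has a singular value decomposition $\gamma=\tau\eta_r\tau'$ with $\tau,\tau'\in\SU_2(K)$ and $r=r(\gamma(0))$. The \emph{visual measure} at $x=\gamma(0)$ is the probability measure $\omega_x=\gamma_*\omega$.

\begin{lemma}\label{lem:b}
Let $x=\gamma(0)$ and $r=r(x)$.
\begin{enumerate}
\item[(a)] $b_x([v])=\log\|\gamma^{-1}v\|-\log\|v\|$ for all $v\ne0$, and $|b_x|\le r/2$.
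\item[(b)] $\displaystyle-\int b_x\dd\omega_x=\int b_x\dd\omega\ge\frac r2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation invariance we may take $\gamma=\eta_r$, so that $x=tN$ with $t=\tanh(r/2)$. For a unit vector $v=(X,Y)$ and $c=N\cdot[v]$,
\[
\|\eta_r^{-1}v\|^2=e^{-r}|X|^2+e^{r}|Y|^2=\cosh r-c\sinh r=\frac{1-2tc+t^2}{1-t^2}=e^{2b_x([v])}.
\]
This number lies in $[e^{-r},e^r]$, which proves (a).

By (a), the two sides of the equality in (b) are $\int\log\|\eta_rv\|\dd\sigma$ and $\int\log\|\eta_r^{-1}v\|\dd\sigma$. They agree because exchanging $X$ and $Y$ preserves $\sigma$. Finally, $\|\eta_rv\|\ge e^{r/2}|X|$, and $\int\log|X|\dd\sigma$ equals $-\log2$ for $K=\RR$ and $-1/2$ for $K=\CC$.
\end{proof}

\subsection{An Integral Formula for $R_F$}

Define a smooth function on $\PP^1(K)$ by $u_F([v])=\log\|F(v)\|-d\log\|v\|$. Thus $R(F)=\int u_F\dd\omega$.

\begin{lemma}\label{lem:formula}
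For every $x\in\BB$,
\[
R_F(x)=\int(u_F-d\cdot b_x+b_x\circ f)\dd\omega_x.
\]
\end{lemma}

\begin{proof}
Let $x=\gamma(0)$, $\|v\|=1$, $w=\gamma v$ and $\zeta=[w]$. Lemma~\ref{lem:b}(a) gives $\log\|w\|=-b_x(\zeta)$ and
\[
\log\|\gamma^{-1}F(w)\|=b_x(f(\zeta))+\log\|F(w)\|=b_x(f(\zeta))+u_F(\zeta)-d\cdot b_x(\zeta).
\]
Integrate in $v$, noting that $v\mapsto\zeta$ sends $\sigma$ to $\omega_x$.
\end{proof}

\subsection{Integration by Parts on $\PP^1(\CC)$}

Let $K=\CC$ and $\ddc=\frac i\pi\partial\bar\partial$, so that $\omega=\ddc\frac12\log(1+|z|^2)$ on $\CC$. Away from $\infty$ and the poles of $f$, the function $u_F$ differs from $\frac12\log(1+|f|^2)-\frac d2\log(1+|z|^2)$ by a harmonic function. Since $u_F$ is smooth everywhere, this gives the first of the identities
\begin{equation}\label{eq:ddc}
\ddc u_F=f^*\omega-d\cdot\omega,\qquad\ddc b_x=\omega_x-\omega.
\end{equation}
By Lemma~\ref{lem:b}(a), the second is the special case $F=\gamma^{-1}$.

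\begin{lemma}\label{lem:key}
Let $u$ be a continuous function on $\PP^1(\CC)$ with $\ddc u=\nu-k\omega$ as distributions, where $\nu$ is a positive measure of mass $k$. Then for every $x\in\BB$,
\[
\int(u-kb_x)\dd\omega_x=\int u\dd\omega+h_\nu(x).
\]
\end{lemma}

\begin{proof}
Use the smooth function $b_x$ as a test function:
\[
\int u\dd\omega_x-\int u\dd\omega=\int u\,\ddc b_x=\int b_x\,\ddc u=h_\nu(x)-k\int b_x\dd\omega.
\]
By Lemma~\ref{lem:b}(b), the right side equals $h_\nu(x)+k\int b_x\dd\omega_x$.
\end{proof}

\subsection{Barycenters and the Measure of Maximal Entropy}\label{sec:cited}

We quote two classical facts about the objects named in the theorems.
\begin{itemize}
\item (Douady--Earle \cite[\S11]{DE}.) If $\nu$ is a nonzero finite positive measure on $S^2$ without atoms, then $h_\nu$ has exactly one critical point, $\Bary(\nu)$, and attains its minimum there. One has $\Bary(\nu)=0$ if and only if $\int\zeta\dd\nu(\zeta)=0$.
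\item (Lyubich \cite{Ly}; Freire--Lopes--Ma\~n\'e \cite{FLM}.) If $f\in\CC(z)$ has degree $d\ge2$, then $\mu_f$ has no atoms, and $d^{-n}(f^n)^*\delta_a\to\mu_f$ weakly for all but at most two points $a$. Averaging over $a$ gives $d^{-n}(f^n)^*\omega\to\mu_f$.
\end{itemize}

\section{First Properties of $R_F$}\label{sec:basic}

\subsection{Properness}

\begin{prop}\label{prop:proper}
The function $R_F$ is smooth, and
\[
R_F(x)\ge\frac{d-1}2\,r(x)+\min u_F-d.
\]
Hence for $d\ge2$ it is proper, and $\Min(f)$ is nonempty and compact.
\end{prop}

\begin{proof}
Since $F$ vanishes only at $0$, the function $\log\|F^\gamma(v)\|$ is smooth in $\gamma$ and in the unit vector $v$. So $R_F$ is smooth. By Lemma~\ref{lem:b}, the three terms in Lemma~\ref{lem:formula} contribute at least $\min u_F$, $d\,(r(x)/2-1)$ and $-r(x)/2$, respectively.
\end{proof}

\subsection{Subharmonicity}\label{sec:subharmonic}

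We will work at the origin, using $R_F\circ\gamma=R_{F^\gamma}$ and the two formulas
\begin{equation}\label{eq:taylor}
b_x(\zeta)=-x\cdot\zeta+|x|^2-(x\cdot\zeta)^2+O(|x|^3),\qquad\omega_x=e^{-2mb_x}\omega.
\end{equation}
The first is the Taylor expansion of $b_x$, uniform in $\zeta$. The second is the usual Poisson kernel. To check it, note that the chordal distance from $[v]$ to $[w]$ is $2|\det(v,w)|/(\|v\|\|w\|)$. By Lemma~\ref{lem:b}(a), $\gamma^{-1}$ multiplies this distance by $e^{-b_x([v])-b_x([w])}$, so its Jacobian is $e^{-2mb_x}$.

\begin{prop}\label{prop:laplacian}
The hyperbolic Laplacian of $R_F$ at $\gamma(0)$ is\footnote{The expression in \cite[\S3.2]{J} is twice this one, because a factor $\frac12$ in the integral for $R_F$ is dropped there.}
\[
\frac m2\Bigl(d-1+\int|f^\gamma(\zeta)-\zeta|^2\dd\omega(\zeta)\Bigr).
\]
\end{prop}

\begin{proof}
We may assume $\gamma=\mathrm{id}$. At the origin the hyperbolic Laplacian is $\frac14\Delta$, where $\Delta$ is the Euclidean Laplacian. By Lemma~\ref{lem:formula}, $R_F(x)=\int LP\dd\omega$ with $L=u_F-d\cdot b_x+b_x\circ f$ and $P=e^{-2mb_x}$. Fix $\zeta$ and differentiate in $x$ at $x=0$. From \eqref{eq:taylor} we get $\nabla b_x=-\zeta$ and $\Delta b_x=2m$, so
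\[
P=1,\quad\nabla P=2m\zeta,\quad\Delta P=0,\qquad\nabla L=d\cdot\zeta-f(\zeta),\quad\Delta L=2m(1-d).
\]
Therefore
\[
\Delta(LP)=2m(1-d)+4m\bigl(d-\zeta\cdot f(\zeta)\bigr)=2m\bigl(d-1+|f(\zeta)-\zeta|^2\bigr).
\]
Integrate in $\zeta$ and divide by $4$.
\end{proof}

Propositions~\ref{prop:proper} and~\ref{prop:laplacian} together prove Theorem~\ref{thm:basic}.

\subsection{The Gradient}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
We may again assume $\gamma=\mathrm{id}$. By \eqref{eq:ddc}, Lemma~\ref{lem:key} applies with $u=u_F$, $\nu=f^*\omega$ and $k=d$. It turns Lemma~\ref{lem:formula} into the exact formula
\begin{equation}\label{eq:exact}
R_F(x)=R(F)+\int b_x\dd(f^*\omega+f_*\omega_x).
\end{equation}
By \eqref{eq:taylor}, $b_x(\zeta)=-x\cdot\zeta+O(|x|^2)$ and $\omega_x=(1+O(|x|))\,\omega$. Hence
\[
R_F(x)=R(F)-x\cdot\int\zeta\dd\omega_f(\zeta)+O(|x|^2),
\]
which is the gradient formula. At a minimizer the gradient vanishes. Since $\omega_f$ has no atoms, this means $\Bary(\omega_f)=0$.
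\end{proof}

\section{Behavior under Iteration}\label{sec:asymptotic}

In this section $K=\CC$ and $d\ge2$.

\subsection{The Limit Function}

We recall the standard construction of the Green function (see \cite{HP}). Put $g_n=d^{-n}u_{F^n}$. By homogeneity, $u_{F^{n+1}}=d\cdot u_{F^n}+u_F\circ f^n$, so $g_n=\sum_{j=0}^{n-1}d^{-j-1}u_F\circ f^j$. Thus $g_n$ converges uniformly to a continuous function $g$, and
\[
|g_n|\le M,\qquad|g_n-g|\le Md^{-n},\qquad C_F=\int g\dd\omega.
\]
By \eqref{eq:ddc}, $\ddc g_n=d^{-n}(f^n)^*\omega-\omega$. Passing to the limit by \S\ref{sec:cited} gives $\ddc g=\mu_f-\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Lemma~\ref{lem:formula} applied to $F^n$, and Lemma~\ref{lem:key} applied to $g$, give
\begin{align*}
d^{-n}R_{F^n}(x)&=\int(g_n-b_x)\dd\omega_x+d^{-n}\int b_x\circ f^n\dd\omega_x,\\
h_{\mu_f}(x)+C_F&=\int(g-b_x)\dd\omega_x.
\end{align*}
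Subtract. The bounds $|g_n-g|\le Md^{-n}$ and $|b_x|\le r(x)/2$ yield \eqref{eq:error}.
\end{proof}

\subsection{The Limit of the Minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose any points $x_n\in\Min(f^n)$. Proposition~\ref{prop:proper} for $F^n$, divided by $d^n\ge2$, gives
\[
\tfrac14r(x_n)-M-1\le d^{-n}R_{F^n}(x_n)\le d^{-n}R_{F^n}(0)=\int g_n\dd\omega\le M.
\]
So the $x_n$ stay in a compact subset of $\BB$. For any $y\in\BB$ we have $R_{F^n}(x_n)\le R_{F^n}(y)$. By part (1), every limit point $x$ of the sequence therefore satisfies $h_{\mu_f}(x)\le h_{\mu_f}(y)$ for all $y$, and so $x=\Bary(\mu_f)$. Hence $x_n\to\Bary(\mu_f)$. Taking $x_n$ to be a point of $\Min(f^n)$ farthest from $\Bary(\mu_f)$ proves Hausdorff convergence.
\end{proof}

\section{Complement: Uniqueness of the Minimizer}\label{sec:unique}

The following argument is the usual passage from plurisubharmonicity to convexity in Kempf--Ness theory \cite{KN}. For the convexity of Rumely's function, see \cite{Ru,Ok}.

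\begin{prop}
If $f\in\CC(z)$ has degree $d\ge2$, then $R_F$ is strictly convex along hyperbolic geodesics. Consequently $\Min(f)$ is a single point, and $\gamma(0)$ is that point if and only if $\Bary(\omega_{f^\gamma})=0$.
\end{prop}

\begin{proof}
Put $\rho(s)=R(F^{\eta_s})$ for $s\in\CC$. After conjugating $F$, it suffices to show that the restriction of $\rho$ to $\RR$ satisfies $\rho''(0)>0$. Since $\eta_{it}\in\SU(2)$ for real $t$, the function $\rho$ depends only on $\operatorname{Re}s$. Hence $\rho''(0)=4\partial_s\partial_{\bar s}\rho(0)$.

Fix a unit vector $v$ such that $z=[v]$ and $f(z)$ are finite. Near $s=0$, the vector $F^{\eta_s}(v)$ is a nonvanishing holomorphic multiple of $(e^{-s}f(e^sz),1)$. So $\log\|F^{\eta_s}(v)\|$ differs from $\frac12\log(1+|e^{-s}f(e^sz)|^2)$ by a harmonic function of $s$. Differentiating under the integral sign gives
\[
\rho''(0)=2\int\frac{|zf'(z)-f(z)|^2}{(1+|f(z)|^2)^2}\dd\omega(z).
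\]
This vanishes only if $f(z)=cz$, which is impossible for $d\ge2$. Thus $R_F$ is strictly convex, and its minimizer is its only critical point. Theorem~\ref{thm:gradient} gives the last assertion.
\end{proof}

\end{document}
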